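\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Anharmonic oscillators and long time stability]
{Anharmonic oscillators, small divisors, and long time stability for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $i\partial_t\psi=(-\Delta+V)\psi+f(|\psi|^2)\psi$ on $\R^d$, where $V$ is a monic real polynomial of even degree $m\geq4$, radial if $d\geq2$. We prove that for almost every such $V$ the eigenvalues of $-\Delta+V$ satisfy Diophantine inequalities of every order. Then we deduce that, for any $R$, all solutions of small initial size $\varepsilon$ in a sufficiently high Sobolev norm exist and remain of size $\varepsilon$ in that norm up to time $\varepsilon^{-R}$. For the potential $|x|^4+g|x|^2$ this holds in every dimension and for all $g$ outside a set of Hausdorff dimension zero. Such stability was known for anharmonic oscillators only when $d=1$, and only after a generic spectral multiplier is added to the equation.
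\end{abstract}

\maketitle

\begin{center}
{\it 2020 Mathematics Subject Classification: 35Q55, 37K55, 34L20, 34M40}\\
{\it Key words: Anharmonic oscillators, non-resonance, almost global existence}
\end{center}

\section{Introduction}\label{intro}
This paper concerns small solutions of nonlinear Schr\"odinger equations with polynomial confining potentials. We show that, for almost all values of the coefficients of the potential, no nontrivial integer combination of the eigenvalues is very small (see Theorem \ref{thm1}). From this we obtain existence and stability of small solutions over arbitrarily long polynomial times, in every space dimension (see Theorem \ref{thm2}).

Fix $d\geq1$, an even integer $m\geq4$, and a set $S\subset\{1,\dots,m-1\}$ such that $\overline S:=S\cup\{m\}$ contains $2$ and $4$. When $d\geq2$, we assume that $S$ consists of even numbers, and $x^j$ stands for $|x|^j$. For $a\in\R^S$ we consider the anharmonic oscillator
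\begin{equation}\label{osc}
H=-\Delta+x^m+\sum_{j\in S}a_jx^j\quad\text{in }L^2(\R^d),
\end{equation}
and the equation
\begin{equation}\label{nls}
i\partial_t\psi=H\psi+f(|\psi|^2)\psi,\qquad f\in C^\infty(\R,\R),\quad f(0)=0.
\end{equation}
The basic example is $m=4$, $S=\{2\}$, $f(t)=\pm t$. This is the Gross--Pitaevskii equation in a quadratic-plus-quartic trap, and it has a single parameter.

We label the eigenvalues by pairs $\mu=(n,\ell)$ of nonnegative integers, which we call {\it modes}, and we put
\begin{equation}\nonumber
L=\ell+\frac d2-1,\qquad J=J_\mu=2n+L+1,\qquad \Lambda=\Lambda_\mu=L^2-\frac14.
\end{equation}
If $d\geq2$, then on spherical harmonics of degree $\ell$ the operator $H$ reduces to an operator on the half-line with centrifugal term $\Lambda r^{-2}$. Its eigenvalues $\lambda_{(0,\ell)}<\lambda_{(1,\ell)}<\cdots$ are simple. We write $\cV_\mu$ for the space of products of the corresponding radial eigenfunction with spherical harmonics of degree $\ell$. If $d=1$, we allow only $\ell\in\{0,1\}$. Then $\lambda_\mu$ is the eigenvalue of $H$ with number $2n+\ell$, counted from $0$, and $\cV_\mu$ is its eigenspace. In both cases $\lambda_\mu(a)$ is real analytic on $\R^S$, and $L^2(\R^d)=\bigoplus_\mu\cV_\mu$. The orthogonal projection onto $\cV_\mu$ is denoted by $\Pi_\mu$.

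We call a sum $\sum_i\sigma_i\lambda_{\mu_i}$ with $\sigma_i=\pm1$ {\it trivial} if every mode occurs in it as often with the sign $+$ as with the sign $-$. Our first result bounds all other sums from below.

\begin{theorem}\label{thm1}
There is a set $\mathcal N\subset\R^S$ of Lebesgue measure zero with the following property. For each $a\notin\mathcal N$ and $k\geq1$ there exist $\gamma,\tau>0$ such that
\begin{equation}\label{dioph}
\left|\sigma_1\lambda_{\mu_1}(a)+\dots+\sigma_k\lambda_{\mu_k}(a)\right|\geq\gamma\left(\max_iJ_{\mu_i}\right)^{-\tau}
\end{equation}
whenever the sum is not trivial. If $m=4$ and $S=\{2\}$, then $\mathcal N$ has Hausdorff dimension zero.
\end{theorem}

The Sobolev space $\cH^s$ adapted to $H$ is defined by the norm
$$\|\psi\|_s^2=\sum_\mu(\lambda_\mu+c_0)^s\|\Pi_\mu\psi\|_{L^2}^2,$$
where $c_0$ is a constant with $H+c_0\geq1$. Theorem \ref{thm1} has the following consequence for the dynamics.

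\begin{theorem}\label{thm2}
Let $a\notin\mathcal N$ and let $R\geq2$ be an integer. There exists $s_R$ such that for every $s\geq s_R$ there are $\varepsilon_0,C>0$ with the following property. If $0<\varepsilon:=\|\psi(0)\|_s\leq\varepsilon_0$, then the solution of \eqref{nls} exists in $\cH^s$ for $|t|\leq\varepsilon^{-R}$, and for these $t$,
\begin{equation}\label{stab}
\|\psi(t)\|_s\leq2\varepsilon
\end{equation}
and
\begin{equation}\label{actions}
\sum_\mu(\lambda_\mu+c_0)^{s/2}\left|\|\Pi_\mu\psi(t)\|_{L^2}^2-\|\Pi_\mu\psi(0)\|_{L^2}^2\right|\leq C\varepsilon^3.
\end{equation}
\end{theorem}

The solutions are not assumed to be radial, and no small initial data are excluded.

Results of the form \eqref{stab} go back to Bambusi \cite{Bam} and Bambusi and Gr\'ebert \cite{BG}. On $\R^d$, Gr\'ebert, Imekraz and Paturel \cite{GIP} proved such a result for $-\Delta+|x|^2+M$, where $M$ is a generic Hermite multiplier. The work closest to ours is that of Imekraz \cite{Ime}, who treated $H+M$ for $d=1$, with $M$ a generic operator that is diagonal in the eigenbasis of $H$. In both papers the nonlocal term $M$ supplies an independent parameter for each eigenvalue, and $M=0$ is not covered. Abou Khalil \cite{AK} used a random potential instead, for the harmonic oscillator on the line in low regularity. Theorem \ref{thm2} removes the multiplier from the stability theorem of \cite{Ime} for almost every potential, and extends it to radial potentials in all dimensions.

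Inequalities like \eqref{dioph}, in which the largest index appears, are the hypothesis of several recent theorems. Bambusi, Bernier, Gr\'ebert and Imekraz \cite{BBGI} deduced from them, together with multilinear estimates, almost global existence with control of a lower Sobolev norm. Control of the original norm was obtained on tori in \cite{BFM} and on manifolds with integrable geodesic flow in \cite{BFLM}, by means of a cluster decomposition due to Bourgain \cite{Bou}. In the applications in these papers the frequencies are explicit functions of the parameters, such as the mass in the Klein--Gordon equation. For \eqref{osc} they are not, and even the linear independence of the functions $\lambda_\mu(a)$ requires a proof.

Asymptotic expansions of the large eigenvalues for $d=1$ are due to Helffer and Robert \cite{HR}. Shin \cite{Shin} computed their dependence on the coefficients of the potential by balancing two exponential terms in the connection formulas of Sibuya \cite{Sib}. We use this technique, in a different limit, in Sections \ref{sec5} and \ref{sec6}. For the spectra of integrable systems with $d\geq2$, see \cite{CdV,BLR}. We need expansions that are uniform in $(n,\ell)$ and in the potential, and we give a direct proof of them.

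The proof of Theorem \ref{thm1} rests on arithmetic. The perturbation coefficients at the harmonic oscillator are polynomials in $(J,\Lambda)$ with rational coefficients, so an integer combination of them is either zero or not small. A Noetherian argument carries this lower bound along the segment of potentials from $x^2$ to $x^m$, and the large eigenvalues of $H$ are governed by a neighborhood of $x^m$.

The plan of the paper is the following. Section \ref{sec2} fixes notation and records two corollaries. In Section \ref{sec3} we compute mean values in eigenstates, and in Section \ref{sec4} we derive the uniform expansions. Section \ref{sec5} treats the spectral determinant of the quartic oscillator, which is used in Section \ref{sec6} to show that the perturbation series of distinct modes are linearly independent. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec7} and \ref{sec8}.

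\section{Notation and corollaries}\label{sec2}
Here we introduce a semiclassical family of operators that contains both $H$ and the harmonic oscillator.

Let $\N=\{0,1,2,\dots\}$. For $w\in\R^{\overline S}$ put $W_w(x)=\sum_{j\in\overline S}w_jx^j$. Let $e_j$ be the coordinate vectors, and let $\Sigma$ be the segment from $e_2$ to $e_m$. For $w_m>0$ or $w=e_2$, we write $E_\mu(w,\hbar)$ for the eigenvalues of $-\hbar^2\Delta+W_w$, labeled as before. Thus $E_\mu(e_2,\hbar)=2\hbar J$. By the {\it sector} of $\mu$ we mean the reduced problem with the same $\ell$ if $d\geq2$, and the whole problem if $d=1$.

Put $\theta=\frac{2m}{m+2}\in(1,2)$ and $[\alpha]=\sum_{j\in S}(m-j)\alpha_j$ for $\alpha\in\N^S$. A dilation of $x$ gives, with $\xi=\hbar^{\theta/m}$,
\begin{equation}\label{scale}
\partial_a^\alpha\lambda_\mu(a)=\xi^{[\alpha]-m}\,(\partial_w^\alpha E_\mu)\Big(e_m+\sum_{j\in S}\xi^{m-j}a_je_j,\ \hbar\Big).
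\end{equation}
Dilating at fixed $\hbar$, we also obtain the Euler identity
\begin{equation}\label{euler}
\sum_{j\in\overline S}\frac{j+2}{2}\,w_j\,\partial_{w_j}E_\mu=E_\mu.
\end{equation}

Let $\sum_\alpha\cE_\alpha(\mu,\hbar)z^\alpha/\alpha!$, $\alpha\in\N^{\overline S}$, be the formal Rayleigh--Schr\"odinger series of the mode $\mu$ for $w=e_2+z$. It satisfies \eqref{euler} formally, that is,
\begin{equation}\label{euler2}
2\,\cE_{\alpha+e_2}=\Big(1-\sum_{j}\frac{j+2}{2}\alpha_j\Big)\cE_\alpha.
\end{equation}
The factor in parentheses is never zero. We write $\sum_jb_j(\mu)\beta^j$ for the series of $-\Delta+|x|^2+\beta|x|^4$, so that
\begin{equation}\label{bj}
\cE_{je_4}(\mu,\hbar)=j!\,\hbar^{j+1}b_j(\mu).
\end{equation}
For nonnegative polynomial perturbations such series are asymptotic to the eigenvalues as the couplings decrease to zero; see \cite[\S XII.3]{RS}.

Uniform estimates will be expressed by means of sequences, whose index is usually suppressed.

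\begin{definition}
{\rm A sequence of pairs $(\mu,\hbar)$ with $\hbar>0$ is {\it regular} if
$$y:=(\hbar J_\mu,\ \hbar^2\Lambda_\mu,\ \hbar)\longrightarrow y^0=(J^0,\Lambda^0,0)\quad\text{with }J^0>0.$$}
\end{definition}
Necessarily $\Lambda^0\geq0$. If $J_\mu\to\infty$, then $(\mu,1/J_\mu)$ has a regular subsequence.

\subsection{Two consequences of the main theorems}
The first one says that distinct modes have polynomially separated energies.

\begin{corollary}
If $a\notin\mathcal N$, then the $\cV_\mu$ are exactly the eigenspaces of $H$, and $|\lambda_\mu-\lambda_{\mu'}|\geq\gamma\max(J_\mu,J_{\mu'})^{-\tau}$ for $\mu\neq\mu'$.
\end{corollary}
\begin{proof}
Take $k=2$ in Theorem \ref{thm1}.
\end{proof}

\begin{corollary}
Let $g\in\R$ lie outside a set of Hausdorff dimension zero, and let $H=-\Delta+|x|^4+g|x|^2$. Let $\psi_0$ be a Schwartz function, and let $R$ and $s$ be arbitrary. For small $\varepsilon$, the solution of \eqref{nls} with initial value $\varepsilon\psi_0$ exists and is $O(\varepsilon)$ in $\cH^s$ for $|t|\leq\varepsilon^{-R}$.
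\end{corollary}
\begin{proof}
Apply Theorem \ref{thm2} with larger values of $R$ and $s$.
\end{proof}

\begin{remarks}
{\rm The theorems do not decide whether a given $a$, such as $a=0$, belongs to $\mathcal N$. Radial symmetry of the potential for $d\geq2$ is used in both proofs.}
\end{remarks}

\section{Properties of the eigenfunctions}\label{sec3}
In this section we express the mean value of $x^j$ in an eigenstate through the eigenvalue, to all orders in $\hbar$.

Since $W_w$ need not be confining for $w$ near $e_2$, we work in a ball $|x|<\rho$. Let $E^\rho_\mu(w,\hbar)$ be the Dirichlet eigenvalues there. They are defined for all $w$.

\begin{lemma}\label{apriori}
Given $J^0>0$, there are $0<E_-<E_+$, a radius $\rho\geq2$ with $\rho^2>E_+$, and a convex neighborhood $U$ of $\Sigma$, such that the following holds eventually along any regular sequence with this $J^0$, uniformly in $w\in U$.
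\begin{itemize}
\item[(i)] $E_-\leq E_\mu^\rho(w,\hbar)\leq E_+$, and the normalized eigenfunctions are $O(\hbar^\infty)$ in $H^1(\{\rho-\frac12<|x|<\rho\})$.
\item[(ii)] $E^\rho_\mu(w,\hbar)=E_\mu(w,\hbar)+O(\hbar^\infty)$ for $w\in\Sigma$ and for $w$ near $e_m$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w\in\Sigma$. The eigenfunctions of $-\hbar^2\Delta+x^2$ with eigenvalue at most $2\hbar J$ span a space on which the quadratic form of $x^m$ is bounded uniformly in $\hbar$. So $E_\mu\leq E_+-1$ for some $E_+$, by the min-max principle. For $0<\delta\leq1$ we have $W_w\geq\delta^{m-2}x^2-\delta^m$, and hence $E_\mu\geq2\delta^{m/2-1}\hbar J-\delta^m$. For small $\delta$ this exceeds a positive constant $2E_-$.

Choose $\rho$ with $(\rho-1)^2\geq E_++2$. Then $W_w\geq E_++1$ for $\rho-1\leq|x|\leq\rho$ if $w$ is near $\Sigma$, and for all $|x|\geq\rho-1$ if $w$ is as in (ii). By Agmon's estimate \cite[Ch.\ 6]{DS}, all normalized eigenfunctions of either problem with eigenvalue at most $E_+$ are exponentially small in $H^1$ for $|x|>\rho-\frac12$. We cut off the eigenfunctions of the sector up to that of $\mu$, of which there are $O(1/\hbar)$, and use them as test functions for the other problem. This gives (i) and (ii) on $\Sigma$. Since $|E_\mu^\rho(w,\hbar)-E_\mu^\rho(w',\hbar)|\leq C|w-w'|$, we get (i) near $\Sigma$, and the same comparison then gives (ii) near $e_m$.
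\end{proof}

Write $\langle\cdot\rangle$ for the mean value in the eigenstate with eigenvalue $E=E^\rho_\mu(w,\hbar)$, and put $\widetilde\Lambda=\hbar^2\Lambda$. If $d\geq2$, we use the variable $u=r^2\in T:=[0,\rho^2]$ and set
$$p(u)=u\left(W_w(\sqrt u)-E\right)+\widetilde\Lambda,\qquad \mathcal B\varphi=\tfrac12\left(3\varphi'+12u\varphi''+4u^2\varphi'''\right).$$
If $d=1$, we use $u=x\in T:=[-\rho,\rho]$ and set $p=W_w-E$ and $\mathcal B\varphi=\frac12\varphi'''$. The next lemma is the classical hypervirial identity.

\begin{lemma}\label{virial}
In the setting of Lemma \ref{apriori}, for $\varphi\in C^3(T)$,
\begin{equation}\label{hyper}
\langle2p\varphi'+p'\varphi\rangle=\hbar^2\langle\mathcal B\varphi\rangle+O(\hbar^\infty)\|\varphi\|_{C^3}.
\end{equation}
Moreover, $\min_Tp\leq0$.
\end{lemma}
\begin{proof}
The reduced eigenfunction $v$ is real and solves $\hbar^2v''=Qv$, where $Q=p(r^2)/r^2$ if $d\geq2$ and $Q=p$ if $d=1$. For any function $\chi$,
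$$\Big(\hbar^2\big(\chi v'^2-\chi'vv'+\tfrac12\chi''v^2\big)-\chi Qv^2\Big)'=\Big(\tfrac12\hbar^2\chi'''-2Q\chi'-Q'\chi\Big)v^2.$$
Take $\chi=r\varphi(r^2)$ if $d\geq2$ and $\chi=\varphi$ if $d=1$, cut it off in $|x|>\rho-\frac12$, and integrate. There is no boundary term at $r=0$. Indeed, $v=cr^{L+1/2}(1+O(r^2))$, and the terms of order $r^{2L}$ cancel because $(L+\frac12)^2-(L+\frac12)=\Lambda$. This proves \eqref{hyper}.

If $d\geq2$ and $\Lambda\leq0$, then $p(0)\leq0$. Otherwise the last claim follows from $\int(\hbar^2v'^2+Qv^2)=0$.
\end{proof}

The same identity generates the perturbation series, as was observed by Swenson and Danforth \cite{SD}.

\begin{lemma}\label{rational}
Each $b_j(\mu)$ is a polynomial in $(J_\mu,\Lambda_\mu)$ with rational coefficients.
\end{lemma}
\begin{proof}
The potential $u+\beta u^2$ is even in $x$, so the computation on the half-line applies also when $d=1$. It holds order by order in $\beta$, with $\hbar=1$ and without a cutoff. For the formal moments $M_q=\langle u^q\rangle$, the choice $\varphi=u^q$ gives
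$$(2q+2)M_{q+1}=(2q+1)EM_q-(2q+3)\beta M_{q+2}+q\left(2q^2-\tfrac12-2\Lambda\right)M_{q-1}.$$
Together with $M_0=1$, $E|_{\beta=0}=2J$ and $dE/d\beta=M_2$, this determines all coefficients recursively as rational polynomials in $(J,\Lambda)$.
\end{proof}

Next we solve \eqref{hyper} to all orders in $\hbar$. Let $\mathcal K$ be the compact set of triples $(E,\Lambda^0,w)$ with $E_-\leq E\leq E_+$, $w\in\Sigma$ and $\min_Tp\leq0$.

\begin{lemma}\label{moments}
For $j\in\overline S$ and $i\geq0$ there are functions $M_{j,i}$, real analytic near $\mathcal K$, such that for every $K$,
$$\langle x^j\rangle=\sum_{2i\leq K}\hbar^{2i}M_{j,i}(E,\widetilde\Lambda,w)+O(\hbar^{K+1}),$$
uniformly when $(E,\widetilde\Lambda,w)$ lies in a neighborhood of $\mathcal K$ that depends on $K$.
\end{lemma}
\begin{proof}
At a point of $\mathcal K$, the polynomial $p$ has exactly two zeros $u_-\leq u_+$ in $T$, counted with multiplicity. For $d=1$ this is clear. For $d\geq2$ it holds because $p''>0$ for $u>0$, $p(0)\geq0>p'(0)$ and $p(\rho^2)>0\geq\min_Tp$. Let $\Omega\supset T$ be an open rectangle, symmetric about $\R$, whose closure contains no other zeros. Let $A$ be the Banach space of functions holomorphic in $\Omega$ and continuous on $\overline\Omega$, and let $A^1=\{\varphi:\varphi'\in A\}$. We claim that
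\begin{equation}\label{iso}
A^1\times\C\to A,\qquad(\varphi,c)\mapsto2p\varphi'+p'\varphi+c,
\end{equation}
is an isomorphism.

Differentiation has index $1$, multiplication by $p$ has index $-2$, the variable $c$ adds $1$, and $\varphi\mapsto p'\varphi$ is compact. So \eqref{iso} is Fredholm of index zero. Suppose that $(\varphi,c)$ is in its kernel. If $u_-=u_+$, evaluation at this point gives $c=0$. Otherwise $(\sqrt{-p}\,\varphi)'=c/(2\sqrt{-p})$ on $(u_-,u_+)$, and integration gives $c=0$. Then $p\varphi^2$ is constant and vanishes at $u_+$, so $\varphi=0$. The claim follows.

The inverse of \eqref{iso} depends analytically on the coefficients of $p$. Let $(\varphi_0,M_{j,0})$ be the preimage of $x^j$, regarded as a polynomial in $u$. By \eqref{hyper},
$$\langle x^j\rangle=M_{j,0}+\hbar^2\langle\mathcal B\varphi_0\rangle+O(\hbar^\infty).$$
Now shrink $\Omega$, let $(\varphi_1,M_{j,1})$ be the preimage of $\mathcal B\varphi_0$, and continue. By uniqueness, the germs of the $M_{j,i}$ are real and do not depend on the rectangles. Hence they fit together near $\mathcal K$.
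\end{proof}

\section{Asymptotics of $E_\mu(w,\hbar)$}\label{sec4}
We now integrate the Hellmann--Feynman formula, starting from the harmonic oscillator. This avoids any analysis at the turning points, and it keeps track of the labels. A deformation to the harmonic oscillator is used for the latter purpose in \cite{HL}.

\begin{theorem}\label{symbol}
Let $y^0$ be the limit of a regular sequence, and let $K\geq1$. There is a function $h^K(y,w)$, real analytic near $\{y^0\}\times\Sigma$, with $h^K>0$ and $\partial h^K/\partial y_1>0$ there, such that along every regular sequence with limit $y^0$ and for every $\alpha\in\N^{\overline S}$,
\begin{itemize}
\item[(i)] $\partial_w^\alpha E_\mu(w,\hbar)=\partial_w^\alpha h^K(y,w)+O(\hbar^{K+1})$ for any sequence $w\to e_m$;
\item[(ii)] $\cE_\alpha(\mu,\hbar)=\partial_w^\alpha h^K(y,e_2)+O(\hbar^{K+1})$.
\end{itemize}
\end{theorem}
\begin{proof}
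For $w$ near $\Sigma$ and $0\leq t\leq1$, put $w(t)=e_2+t(w-e_2)$ and $E(t)=E_\mu^\rho(w(t),\hbar)$. By Lemmas \ref{apriori} and \ref{virial}, the point $(E(t),y_2,w(t))$ lies in any prescribed neighborhood of $\mathcal K$ once $w$ is close to $\Sigma$ and $y$ is close to $y^0$. Since $E'(t)=\langle W_w-x^2\rangle$, Lemma \ref{moments} shows that $E(t)$ satisfies
\begin{equation}\label{ode}
E'=\sum_{j\in\overline S}(w-e_2)_j\sum_{2i\leq K}y_3^{2i}M_{j,i}(E,y_2,w(t)),\qquad E(0)=2y_1,
\end{equation}
up to errors $O(\hbar^{K+1})$.

For $w\in\Sigma$, the Arzel\`a--Ascoli theorem yields a limit of the functions $E(t)$. It solves \eqref{ode} with $y=y^0$ on all of $[0,1]$ and stays in $\mathcal K$. So for $(y,w)$ near $\{y^0\}\times\Sigma$ the exact solution of \eqref{ode} exists on $[0,1]$ and is analytic in $(y,w)$. Let $h^K(y,w)$ be its value at $t=1$. It is positive, and its derivative with respect to the initial value is positive. By Gronwall's inequality,
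\begin{equation}\label{c0}
E^\rho_\mu(w,\hbar)=h^K(y,w)+O(\hbar^{K+1}),
\end{equation}
uniformly for $w$ in a neighborhood of $\Sigma$. Also, $h^{K'}-h^K$ is divisible by $y_3^{K+1}$ for $K'>K$. Thus in (i) and (ii) we may replace $h^K$ by $h^{K'}$ with $K'$ as large as we wish.

Apply \eqref{c0} to the neighbors of $\mu$ in its sector. We find that $E^\rho_\mu$ is at distance at least $c\hbar$ from the rest of the spectrum of the sector. By Lemma \ref{apriori}, the same is true of $E_\mu$ for $w$ near $e_m$. There the perturbation $W_z$ is form bounded relative to the operator, with both constants $O(|z|)$. Hence $E_\mu(w+z,\hbar)$ is holomorphic and bounded for complex $|z|\leq c'\hbar$, and $\partial_w^\beta E_\mu=O(\hbar^{-|\beta|})$ for all $\beta$. So, on a fixed ball around $e_m$, the difference $E_\mu-h^{K'}$ is $O(\hbar^{K'+1})$, and its derivatives of order $|\alpha|+1$ are $O(\hbar^{-|\alpha|-1})$. Interpolation between these bounds gives (i) when $K'$ is large.

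For (ii), let $\sum_\beta\psi_\beta z^\beta$ be the formal eigenfunction at $w=e_2+z$. Each $\psi_\beta$ is a combination of harmonic oscillator eigenfunctions of the sector whose values of $J$ differ from $J_\mu$ by at most $m|\beta|$. These are $O(\hbar^\infty)$ near $|x|=\rho$. The unperturbed gaps are at least $2\hbar$, so $\psi_\beta$ and $\cE_\beta$ are $O(\hbar^{-|\beta|})$. Put $q=|\alpha|$ and $B=K+q+3$. Truncate the series at order $q$ and cut it off near $|x|=\rho$. For real $|z|\leq\hbar^B$ we obtain a quasimode of the Dirichlet problem with error $O(\hbar^{(B-1)(q+1)})$. Its approximate eigenvalue is $2\hbar J+O(\hbar^2)$, so by the gap estimate it approximates $E^\rho_\mu$. Then \eqref{c0} and Taylor's formula give
$$\sum_{|\beta|\leq q}\left(\cE_\beta-\partial_w^\beta h^{K'}(y,e_2)\right)\frac{z^\beta}{\beta!}=O\left(\hbar^{(B-1)(q+1)}+\hbar^{K'+1}\right)\quad\text{for }|z|\leq\hbar^B.$$
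The coefficients of this polynomial are therefore $O(\hbar^{B-q-1}+\hbar^{K'+1-Bq})$, which is $O(\hbar^{K+1})$ for large $K'$.
\end{proof}

For the original operator we obtain the following bounds.

\begin{corollary}\label{growth}
The following holds for large $J_\mu$, uniformly for $a$ in compact sets.
\begin{itemize}
\item[(i)] $\lambda_\mu\asymp J^\theta$ and $\partial_a^\alpha\lambda_\mu=O(J^{\theta(1-[\alpha]/m)})$.
\item[(ii)] The distance from $\lambda_\mu$ to the next eigenvalue of its sector is $\asymp J^{\theta-1}$.
\item[(iii)] If $d\geq2$, the first differences of $(n,\ell)\mapsto\lambda_{(n,\ell)}$ are $O(J^{\theta-1})$ and its second differences are $O(1)$.
\end{itemize}
\end{corollary}
\begin{proof}
If one of the bounds failed, it would fail along a regular sequence with $\hbar=1/J$. Apply \eqref{scale} and Theorem \ref{symbol} (i), with $K=1$, to $\mu$ and its neighbors. The point $y$ is a polynomial in $(\hbar n,\hbar\ell,\hbar)$, and the error in $\lambda_\mu$ is $O(\hbar^{2-\theta})=o(1)$. All the bounds follow.
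\end{proof}

\section{Asymptotics of $D(g,\lambda)$}\label{sec5}
In this section and the next we study the quartic equation
\begin{equation}\label{quartic}
-Y''+\left(r^4+gr^2+\Lambda r^{-2}\right)Y=\lambda Y
\end{equation}
for large complex $g$, with $L$ fixed.

Let $\Psi(r,g,\lambda)$ be the solution for which $r^{-L-1/2}\Psi$ is even, entire, and equal to $1$ at $r=0$. There is also a unique solution $Y(r,g,\lambda)$, entire in $(g,\lambda)$, such that
\begin{equation}\label{subdom}
Y\sim r^{-1}e^{-r^3/3-gr/2}\quad\text{and}\quad Y'\sim-r^2Y
\end{equation}
as $r\to\infty$ in closed subsectors of $|\arg r|<\frac\pi2$. See \cite[Thm.\ 6.1]{Sib}, and \cite{DDT} for the centrifugal term. We define the spectral determinant as the Wronskian
$$D(g,\lambda)=\mathcal W[Y,\Psi]=Y\Psi'-Y'\Psi.$$
For real $g$ its zeros are the eigenvalues $\lambda_{(n,\ell)}$, $n\geq0$, of $-\Delta+|x|^4+g|x|^2$. The following is a form of the functional relations of \cite{Sib,DDT}.

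\begin{lemma}\label{bethe}
Let $\omega=e^{i\pi/3}$. If $D(g,\lambda)=0$, then
$$D(\omega^{-4}g,\omega^{-2}\lambda)=\omega^{2L-3}D(\omega^{-2}g,\omega^2\lambda).$$
\end{lemma}
\begin{proof}
For $j=\pm1$, the function $Y_j(r)=Y(\omega^{-j}r,\omega^{-2j}g,\omega^{2j}\lambda)$ solves \eqref{quartic}. Using \eqref{subdom} on the ray $\arg r=j\pi/6$, we get $\mathcal W[Y,Y_j]=2\omega^j$. Hence $\omega^{-1}Y_1-\omega Y_{-1}$ is a multiple of $Y$, and its Wronskian with $\Psi$ vanishes. The same rotation multiplies $\Psi$ by $\omega^{-j(L+1/2)}$, so
$$\mathcal W[Y_j,\Psi]=\omega^{j(L-1/2)}D(\omega^{-2j}g,\omega^{2j}\lambda).$$
Since $\omega^2=\omega^{-4}$, the lemma follows.
\end{proof}

On the Riemann surface of $\log g$ we put $X=g^{3/2}$, and we define $\Phi$ by
\begin{equation}\label{Phi}
D(g,2\zeta g^{1/2})=2\Gamma(1+L)\,g^{-L/4}e^{-X/3}\left(2X^{1/2}\right)^{-\zeta}\Phi(X,\zeta).
\end{equation}
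With $\widetilde X=4e^{-3\pi i/2}X$, Lemma \ref{bethe} says that $\Phi(X,\zeta)=0$ implies
\begin{equation}\label{bethe2}
\Phi(e^{-2\pi i}X,\zeta)=-e^{i\pi L/2}\,e^{2X/3}\,\widetilde X^{\zeta}\,\Phi(e^{-\pi i}X,-\zeta).
\end{equation}

\begin{theorem}\label{Phi_asy}
As $X\to\infty$ in any closed subsector of $|\arg X|<\frac{3\pi}2$,
$$\Phi(X,\zeta)\to\frac1{\Gamma\left(\frac{1+L-\zeta}2\right)},\quad\text{locally uniformly in $\zeta\in\C$.}$$
\end{theorem}
\begin{proof}
We have $|\arg g|\leq\pi-\delta$. In the variable $z=g^{1/4}r$, equation \eqref{quartic} reads
\begin{equation}\label{zeq}
Y_{zz}=QY,\qquad Q=\kappa^2-2\zeta+\Lambda z^{-2},\quad\kappa=z\left(1+z^2/X\right)^{1/2}.
\end{equation}
On the ray $r>0$ we have $|1+z^2/X|\geq c(1+|z^2/X|)$, and $\kappa\,dz=r(r^2+g)^{1/2}dr$ has argument at most $\frac{\pi-\delta}2$ in absolute value. Therefore, for $|z|\geq z_0$ and uniformly in the parameters, $\Re\int Q^{1/2}dz$ increases along the ray, and
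$$Q^{1/2}=\kappa-\zeta/\kappa+O(z^{-3}),\qquad Q^{-1/4}\big(Q^{-1/4}\big)''=O(z^{-3}).$$
On such a path the decaying solution is a multiple of $Q^{-1/4}\exp(-\int Q^{1/2})$, with relative error at most $\exp\left(\int_z^\infty|Q^{-1/4}(Q^{-1/4})''|\,|dz|\right)-1$; see \cite[Ch.\ 6, Thm.\ 11.1]{Olv}. We integrate $\kappa$ and $1/\kappa$ and fix the constant by \eqref{subdom}. The result is
$$Y=g^{-\frac18}\kappa^{-\frac12}e^{-\frac X3(1+z^2/X)^{3/2}}\left(\frac{zX^{-1/2}}{1+(1+z^2/X)^{1/2}}\right)^{\zeta}\left(1+O(z^{-2})\right).$$

Let $X\to\infty$ along a sequence on which $\arg X$ and $\zeta$ converge. The solutions $g^{1/8}e^{X/3}(2X^{1/2})^\zeta Y$ of \eqref{zeq} are bounded on compact parts of the rays with $|z|\geq z_0$. So a subsequence converges, with derivatives, to a solution of \eqref{zeq} with $\kappa=z$. The limit is $z^{\zeta-1/2}e^{-z^2/2}(1+O(z^{-2}))$ on the limiting ray. Hence it equals
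$$z^{L+\frac12}e^{-z^2/2}\,U\left(\tfrac{1+L-\zeta}2,1+L,z^2\right),$$
where $U$ is Tricomi's confluent hypergeometric function. Also, $g^{(L+1/2)/4}\Psi$ tends to the same expression with Kummer's function $M$ in place of $U$. By the Wronskian formula for $M$ and $U$, the Wronskian in $z$ of the two limits is $2\Gamma(1+L)/\Gamma(\frac{1+L-\zeta}2)$. Comparison with \eqref{Phi} finishes the proof.
\end{proof}

\section{Relations among the perturbation series}\label{sec6}
We show here that the series $\sum_jb_j(\mu)\beta^j$ satisfy no linear relation. To separate modes with the same $J$, we continue the eigenvalues to the region near $\arg X=\frac{3\pi}2$ in which Bender and Wu \cite{BW} found their branch points.

We use two standard facts \cite[Ch.\ XI]{HS}. By the Ramis--Sibuya theorem, bounded holomorphic functions on sectors that cover a neighborhood of $\infty$ have a common Gevrey-$1$ asymptotic expansion in $1/X$, provided that their differences on the overlaps are $O(e^{-c|X|})$. By Watson's lemma, a function whose Gevrey-$1$ expansion is zero in a sector of opening greater than $\pi$ vanishes identically.

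\begin{theorem}\label{indep}
Let $\mu_1,\dots,\mu_k$ be distinct modes and let $c_1,\dots,c_k$ be nonzero numbers. Then $\sum_ic_ib_j(\mu_i)\neq0$ for some $j\geq0$.
\end{theorem}
\begin{proof}
First consider one mode $\mu$. The limit in Theorem \ref{Phi_asy} has a simple zero at $\zeta=J$. So for large $X$ with $|\arg X|\leq\frac{5\pi}4$, the function $\Phi(X,\cdot)$ has a unique zero $\zeta_\mu(X)$ near $J$. It is holomorphic in $X$ and tends to $J$. For $X>0$ it equals $\lambda_\mu/(2g^{1/2})$, and hence
\begin{equation}\label{series}
2\zeta_\mu(X)\sim\sum_jb_j(\mu)X^{-j}\quad\text{as }X\to+\infty.
\end{equation}

For $\frac{3\pi}4\leq\arg X\leq\frac{7\pi}4$ put $\zeta^-_\mu(X)=\zeta_\mu(e^{-2\pi i}X)$. In this sector Theorem \ref{Phi_asy} applies to both sides of \eqref{bethe2}. For $\zeta$ near $J$, that equation takes the form
\begin{equation}\label{fixed}
\zeta-\zeta_\mu^-(X)=B_\mu(X,\zeta)\,e^{2X/3}\widetilde X^\zeta.
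\end{equation}
Here $B_\mu(X,\zeta)$ is holomorphic and tends, as $X\to\infty$ and $\zeta\to J$, to a constant $B_\mu^0$ with
\begin{equation}\label{Bmu}
|B^0_\mu|=\frac2{n!\,\Gamma(n+L+1)}.
\end{equation}
The function $\zeta_\mu$ satisfies \eqref{fixed} for $\frac{3\pi}4\leq\arg X\leq\frac{5\pi}4$, so $\zeta_\mu-\zeta^-_\mu$ is exponentially small there. By the Ramis--Sibuya theorem, \eqref{series} is a Gevrey-$1$ expansion in closed subsectors of $|\arg X|<\frac{5\pi}4$. In particular, $\zeta_\mu^-=J+O(1/X)$ for $\frac{7\pi}8\leq\arg X\leq\frac{7\pi}4$.

Now suppose that $\sum_ic_ib_j(\mu_i)=0$ for all $j$. Watson's lemma gives $\sum_ic_i\zeta_{\mu_i}\equiv0$, and therefore
\begin{equation}\label{vsum}
\sum_ic_iv_i=0\quad\text{near }\arg X=\pi,\qquad v_i:=(\zeta_{\mu_i}-\zeta_{\mu_i}^-)\log\widetilde X.
\end{equation}
Let $J_*=\max_iJ_{\mu_i}$ and $t(X)=e^{2X/3}\widetilde X^{J_*}\log\widetilde X$. By \eqref{fixed}, $v_i$ solves
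\begin{equation}\label{lambert}
v=\left(B^0_{\mu_i}+o(1)\right)\widetilde X^{J_{\mu_i}-J_*}\,t(X)\,e^{v},
\end{equation}
where the term $o(1)$ is holomorphic and tends to zero as $X\to\infty$, uniformly for $|v|\leq1$ and $\frac{7\pi}8\leq\arg X\leq\frac{7\pi}4$. Choose $t_0$ small and $X_0$ large. By Rouch\'e's theorem, \eqref{lambert} has exactly one solution with $|v|<1$ for each $X$ in the open set
$$\left\{\tfrac{7\pi}8<\arg X<\tfrac{7\pi}4,\quad|X|>X_0,\quad|t(X)|<t_0\right\},$$
and this solution is holomorphic in $X$. So the $v_i$, and the relation \eqref{vsum}, continue to the component of this set that contains the ray $\arg X=\pi$.

Fix $0<t_1<t_0$. On a large circle, $|t(X)|$ is small at $\arg X=\pi$ and large at $\arg X=\frac{13\pi}8$. Take the first point between them at which $|t(X)|=t_1$. Let the radius tend to infinity in such a way that $t(X)\to t_*$. In the limit, $v_i\to0$ if $J_{\mu_i}<J_*$, and $v_i\to\Theta(B^0_{\mu_i}t_*)$ if $J_{\mu_i}=J_*$. Here $\Theta(t)=\sum_{q\geq1}q^{q-1}t^q/q!$ is the small solution of $\Theta=te^\Theta$. Thus the holomorphic function
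$$t\mapsto\sum_{J_{\mu_i}=J_*}c_i\,\Theta(B^0_{\mu_i}t)$$
has a zero on every circle $|t|=t_1<t_0$, and so it vanishes identically. This means that $\sum_{J_{\mu_i}=J_*}c_i(B^0_{\mu_i})^q=0$ for all $q\geq1$.

However, the nonzero numbers $B^0_\mu$ with a given $J$ are distinct. Indeed, passing from $(n,\ell)$ to $(n+1,\ell-2)$ multiplies \eqref{Bmu} by $(n+L)/(n+1)$, which exceeds $1$ because $\ell\geq2$. By the Vandermonde determinant these $c_i$ vanish, a contradiction.
\end{proof}

Integrality makes this statement uniform in the modes.

\begin{corollary}\label{liouville}
For nonzero integers $c_1,\dots,c_k$ there exist $j_0$ and $c>0$ such that for all distinct modes $\mu_1,\dots,\mu_k$,
$$\max_{j\leq j_0}\Big|\sum_ic_ib_j(\mu_i)\Big|\geq c.$$
\end{corollary}
\begin{proof}
By Lemma \ref{rational}, the sums are rational polynomials in the $2k$ variables $J_{\mu_i},\Lambda_{\mu_i}$. By Hilbert's basis theorem, those with $j\leq j_0$ generate the same ideal as all of them, for some $j_0$. By Theorem \ref{indep}, one of these finitely many polynomials is nonzero at the given modes. Its value is a rational number with bounded denominator, since $2J_\mu$ and $4\Lambda_\mu$ are integers.
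\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec7}
We first transport Corollary \ref{liouville} from $e_2$ to $e_m$. The tool is the ideal generated by the Taylor coefficients of an analytic family, known as the Bautin ideal; see \cite{FY}. Finiteness properties of analytic functions were applied to small divisors, for the Klein--Gordon mass, by Delort and Szeftel \cite{DeS}.

\begin{lemma}\label{noether}
Let $F(y,w)$ be real analytic near $\{y^0\}\times\Sigma$, where $y$ ranges over some Euclidean space. Consider sequences $y\to y^0$ and $w\to w^0\in\Sigma$. There is $q$ such that for every $\alpha$ and every sequence $w'\to w^1\in\Sigma$,
$$\partial_w^\alpha F(y,w')=O\Big(\max_{|\beta|\leq q}|\partial_w^\beta F(y,w)|\Big).$$
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the Noetherian local ring of convergent power series in $(y-y^0,z,z')$, with maximal ideal $\mathfrak m$. Let $\mathfrak a$ be the ideal generated by all $\partial_w^\beta F(y,w^0+z)$. For some $q$ it is generated by those with $|\beta|\leq q$. It is enough to show that $\partial_w^\alpha F(y,w^1+z')\in\mathfrak a$.

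Fix $M$ and put $\mathfrak b=\mathfrak a+\mathfrak m^M$. Taylor's formula at $w^0+z$ shows that $\partial_w^\beta F(y,w^0)\in\mathfrak b$ for all $\beta$. The class of $F(\cdot,w)$ in the finite-dimensional space $\mathcal R/\mathfrak b$ is an analytic function of $w$ in a connected neighborhood of $\Sigma$. All its derivatives vanish at $w^0$, so it is identically zero. Taylor's formula at $w^1$ now gives $\partial_w^\alpha F(y,w^1+z')\in\mathfrak b$. Finally, $\bigcap_M(\mathfrak a+\mathfrak m^M)=\mathfrak a$ by Krull's intersection theorem.
\end{proof}

Below, $c_1,\dots,c_k$ are fixed nonzero integers and the modes $\mu_1,\dots,\mu_k$ are distinct.

\subsection{When the modes have comparable sizes}
\begin{lemma}\label{onescale}
Let $(\mu_i,\hbar)$, $1\leq i\leq k$, be regular sequences with the same $\hbar$. Let $w\to e_m$, and put $G=\sum_ic_iE_{\mu_i}(\cdot,\hbar)$. There are $K$, $c>0$ and a sequence $A\geq c\hbar^K$ with the following properties.
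\begin{itemize}
\item[(i)] $\partial^\alpha G(w)=O(A)$ for every $\alpha$.
\item[(ii)] For every $q$ and along every subsequence, there is $\alpha\in\N^S$ with $\alpha_2\geq q$ such that $\partial^\alpha G(w)$ is not $o(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $j_0$ from Corollary \ref{liouville} and put $K=j_0+1$. Let $F=\sum_ic_ih_i^K(y^{(i)},\cdot)$, where $h_i^K$ and $y^{(i)}$ belong to the $i$th sequence as in Theorem \ref{symbol}. Apply Lemma \ref{noether} with $y=(y^{(1)},\dots,y^{(k)})$ and the constant sequence $e_2$. It gives an integer $q_0$, which we may take to be at least $j_0$. Define
$$A=\max_{|\beta|\leq q_0}|\partial_w^\beta F(y,e_2)|.$$
By Theorem \ref{symbol} (ii), \eqref{bj} and Corollary \ref{liouville}, eventually $A\geq c\hbar^K$. Thus all the errors in Theorem \ref{symbol} are $o(A)$, and (i) follows from Lemma \ref{noether}.

Suppose that (ii) fails, so that along a subsequence $\partial^\alpha G(w)=o(A)$ for all $\alpha\in\N^S$ with $\alpha_2\geq q$. We differentiate \eqref{euler} and use $w_m\to1$. Induction on $\alpha_m$ shows that the same estimate holds for all $\alpha\in\N^{\overline S}$ with $\alpha_2\geq q$. So all $w$-derivatives of $\partial_{w_2}^qF$ are $o(A)$ at $(y,w)$. By Lemma \ref{noether}, applied to $\partial_{w_2}^qF$, they are $o(A)$ at $(y,e_2)$ as well. That is,
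$$\sum_ic_i\cE_{\beta+qe_2}(\mu_i,\hbar)=o(A)\quad\text{for all }\beta.$$
By \eqref{euler2} we may remove $qe_2$ from the index. Then $A=o(A)$, which is impossible.
\end{proof}

\subsection{When the modes are arbitrary}
From now on we write
$$F(a)=\sum_ic_i\lambda_{\mu_i}(a)\quad\text{and}\quad N=2+\max_iJ_{\mu_i}.$$

\begin{proposition}\label{transversal}
For every compact cube in $\R^S$ there is an integer $Q$ such that, for all $a$ in the cube and all distinct modes,
$$\max_{1\leq|\alpha|\leq Q}|\partial^\alpha F(a)|\geq N^{-Q}.$$
\end{proposition}
\begin{proof}
Suppose not. Then there is a sequence of tuples of modes and of points $a\to a^*$ along which
\begin{equation}\label{flat}
\partial^\alpha F(a)=o(N^{-M})\quad\text{for all $\alpha\neq0$ and all $M\geq0$}.
\end{equation}
Passing to a subsequence, we may assume that for each $i$ either $\mu_i$ is constant or $J_{\mu_i}\to\infty$.

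We first rule out constant modes. Suppose that there are some, and let $F_0$ be their contribution to $F$. If $\alpha_2\geq3$, then $[\alpha]\geq3(m-2)>m$, so the other terms of $\partial^\alpha F$ tend to zero by Corollary \ref{growth} (i). Hence $\partial^\alpha F_0(a^*)=0$ for these $\alpha$. By analyticity, $F_0$ is a polynomial in $a_2$ on all of $\R^S$.

Let $a_2=g\to+\infty$. If $m=4$, set the other coefficients equal to zero. Then $F_0\sim\sum_j\beta_jg^{(1-3j)/2}$, where $\beta_j$ is the sum of $c_ib_j(\mu_i)$ over the constant modes. None of the exponents lies in $\N$, so all $\beta_j$ vanish. If $m>4$, keep $a_4\geq0$ fixed and set the remaining coefficients equal to zero. The expansion is now $g^{1/2}$ times a power series in $a_4g^{-3/2}$ and $g^{-(m+2)/4}$, and it vanishes for the same reason. Its coefficient of $g^{(1-3j)/2}$ is a polynomial in $a_4$ in which $a_4^j$ has the coefficient $\beta_j$. So again all $\beta_j$ vanish. This contradicts Theorem \ref{indep}.

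Thus all $J_{\mu_i}\to\infty$. We may assume that all ratios $J_{\mu_i}/J_{\mu_{i'}}$ converge in $[0,\infty]$. Put $i$ and $i'$ in the same class $I$ if the limit is finite and nonzero. For each class, let $1/\hbar_I$ be one of its values $J_{\mu_i}$, and let $\xi_I=\hbar_I^{\theta/m}$. Along a subsequence, the sequences $(\mu_i,\hbar_I)$, $i\in I$, are regular. By \eqref{scale},
\begin{equation}\label{classes}
\partial^\alpha F(a)=\sum_I\xi_I^{[\alpha]-m}\,\partial^\alpha G_I(w_I),\qquad G_I=\sum_{i\in I}c_iE_{\mu_i}(\cdot,\hbar_I),
\end{equation}
where $w_I\to e_m$. Let $A_I$ be given by Lemma \ref{onescale}, and put $T_I(j)=A_I\xi_I^{j-m}$ for $j\in\N$.

By a diagonal argument, we may assume that all ratios $T_I(j)/T_{I'}(j)$ converge in $[0,\infty]$. Two distinct classes can be ordered so that $\xi_I/\xi_{I'}\to\infty$. The limit of their ratio is then either $0$ for all $j$, or $\infty$ for all large $j$. Consequently there are $q\geq1$ and a class $I_*$ such that
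$$T_I(j)=o(T_{I_*}(j))\quad\text{for all }I\neq I_*\text{ and all }j\geq q.$$
Take $\alpha$ from Lemma \ref{onescale} (ii) for the class $I_*$ and this $q$. Then $[\alpha]\geq q$. Along a further subsequence the term $I_*$ dominates in \eqref{classes}, and
$$|\partial^\alpha F(a)|\geq c\,T_{I_*}([\alpha])\geq c'N^{-M}$$
for some $M$. This contradicts \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
After equal modes are collected, a nontrivial sum has the form $F$, and for a given length there are finitely many choices of $(c_i)$. So we may fix $(c_i)$ and a cube, and take $Q$ from Proposition \ref{transversal}.

By Corollary \ref{growth} (i), the derivatives of $F$ of order at most $Q+1$ are $O(N^2)$. Divide the cube into cubes of side comparable to $\delta N^{-Q-2}$, with a small fixed $\delta$. On each of them, some directional derivative of $F$ of an order $q\in[1,Q]$ is at least $cN^{-Q}$ in absolute value. We use the elementary sublevel estimate (see \cite{Pya}): if $|\varphi^{(q)}|\geq b$ on an interval, then $\{|\varphi|\leq\eta\}$ is a union of at most $C_q$ intervals of length at most $C_q(\eta/b)^{1/q}$. By Fubini's theorem, for $\tau\geq Q$, the set
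\begin{equation}\label{bad}
\{a\text{ in the cube}:\ |F(a)|\leq N^{-\tau}\}
\end{equation}
has measure $O(N^{Q+3-\tau/Q})$. The number of tuples with $N\leq N_0$ is $O(N_0^{2k})$, so these measures are summable when $\tau$ is large.

Exclude the points $a$ that, for every $\tau$, lie in infinitely many of the sets \eqref{bad}. Also exclude the zeros of the countably many nonconstant analytic functions $F$. By the Borel--Cantelli lemma we have excluded a null set, and \eqref{dioph} holds for the remaining $a$.

If $S=\{2\}$, the zero sets are countable, and \eqref{bad} is covered by $O(N^{Q+2})$ intervals of length $O(N^{1-\tau/Q})$. For any $\sigma>0$, the $\sigma$th powers of all these lengths are summable when $\tau$ is large. So the excluded set has Hausdorff dimension zero.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec8}
We combine \eqref{dioph} with a cluster decomposition, following the scheme of \cite{Bou,BFM,BFLM}. The normal form retains all nearly resonant terms, as in \cite{BGR}, and it is computed by averaging along the linear flow.

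Fix $a\notin\mathcal N$ and $R$. Adding $c_0$ to $H$ only multiplies solutions by $e^{-ic_0t}$, so we assume that $\lambda_\mu\geq1$ and $c_0=0$. This does not affect \eqref{dioph} for sums with $\sum_i\sigma_i=0$, which are the only ones we use. By \cite[Lemma 2.4]{YZ},
$$\|\psi\|_s\asymp\|\psi\|_{H^s}+\|(1+|x|)^{ms/2}\psi\|_{L^2}.$$
Put $s_0=d$. For $s\geq s_0$ it follows that $\cH^s$ is an algebra, with
\begin{equation}\label{product}
\|\psi_1\psi_2\|_s\leq C\left(\|\psi_1\|_s\|\psi_2\|_{s_0}+\|\psi_1\|_{s_0}\|\psi_2\|_s\right),
\end{equation}
and that $\psi\mapsto f(|\psi|^2)\psi$ is a smooth map of $\cH^s$. So \eqref{nls} is locally well posed in $\cH^s$, and an a priori estimate suffices.

\subsection{Clusters of modes}
We say that two modes are {\it $N$-adjacent} if $|\lambda_\mu-\lambda_{\mu'}|\leq N$ and $|\ell-\ell'|\leq N$.

\begin{lemma}\label{chain}
Let $N$ be large, and let $\mu_0,\dots,\mu_k$ be modes such that consecutive ones are $N$-adjacent. If $\lambda:=\lambda_{\mu_0}\geq N^{13}$, then $|\lambda_{\mu_k}-\lambda|\leq\lambda/N$.
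\end{lemma}
\begin{proof}
Let $J=J_{\mu_0}$. Since $(\theta-1)/\theta\geq\frac14$, we have $J^{\theta-1}\geq cN^{13/4}$. If $d=1$, the chain is constant by Corollary \ref{growth} (ii).

Let $d\geq2$. We may assume that the modes are distinct and, by induction on $k$, that all their eigenvalues lie in $[\lambda/2,2\lambda]$. By Corollary \ref{growth} (ii) and (iii), each step $\delta\in\Z^2$ of the chain has length $O(N)$. Let $\mathbf g$ be the vector of first differences of $\lambda_\mu$ at $\mu_i$. Since the second differences are bounded, both steps at $\mu_i$ satisfy $\mathbf g\cdot\delta=O(N^2)$. If these two integer vectors were independent, Cramer's rule would give $|\mathbf g|=O(N^3)$. But $|\mathbf g|\geq cJ^{\theta-1}$.

So the chain lies on a line, and it has $O(J)$ members. Hence $|\lambda_{\mu_k}-\lambda|=O(JN)=O(\lambda NJ^{1-\theta})$, which is less than $\lambda/N$.
\end{proof}

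Take $\tau\geq1$ such that \eqref{dioph} holds for all $k\leq2R$, and put
$$s_R=s_0+30\tau R,\qquad N=\varepsilon^{-1/(15\tau)},\qquad M=N^{14}.$$
Fix $s\geq s_R$. From now on, constants may depend on $a,f,R,s$ but not on $\varepsilon$, and $\varepsilon$ is small. For $q\leq R$ we write
$$\Omega=\lambda_{\mu_1}+\dots+\lambda_{\mu_q}-\lambda_{\mu_{q+1}}-\dots-\lambda_{\mu_{2q}}.$$
Since $\ell\leq J_\mu\leq C_0\lambda_\mu$ for some $C_0\geq1$, Theorem \ref{thm1} shows that
\begin{equation}\label{lowres}
\text{if $|\Omega|\leq\varepsilon$ and all $\lambda_{\mu_i}\leq2M$, then the sum $\Omega$ is trivial.}
\end{equation}

Among the modes with $\lambda_\mu>M$, we define {\it clusters} as the classes of the equivalence relation generated by $2RC_0N$-adjacency. Every other mode is a cluster by itself. We call $A=\sum_\mu A_\mu\Pi_\mu$ {\it admissible} if the real numbers $A_\mu$ are constant on clusters and $|A_\mu|\leq\lambda_\mu^s$. We will show that $\cA(\psi)=\langle A\psi,\psi\rangle$ is almost conserved, where $\langle\cdot,\cdot\rangle$ is now the inner product of $L^2$.

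\subsection{Tame polynomials}
For $q\geq2$, let $\cT_q$ be the space of real polynomials $P(\psi)=\mathbf P(\psi,\dots,\psi)$ with the following properties. The form $\mathbf P$ is linear in its first $q$ and antilinear in its last $q$ arguments, symmetric in each group, and $O(d)$-invariant if $d\geq2$. The gradient, defined by $dP(\psi)\varphi=2\Re\langle\nabla P(\psi),\varphi\rangle$, has a symmetric real polarization $\mathbf X$ that satisfies
\begin{equation}\label{tame}
\|\mathbf X(\psi_1,\dots,\psi_{2q-1})\|_\sigma\leq|P|\sum_i\|\psi_i\|_\sigma\prod_{j\neq i}\|\psi_j\|_{s_0},\qquad\sigma\in\{s_0,s\}.
\end{equation}
Here $|P|<\infty$ denotes the best constant. By \eqref{product}, the Taylor terms
$$P_q=\frac{f^{(q-1)}(0)}{q!}\int|\psi|^{2q}\,dx$$
of the nonlinear part of the Hamiltonian lie in $\cT_q$.

For a continuous polynomial $F$ on $\cH^s$ and $P\in\cT_q$, put $\{F,P\}=dF\,(-i\nabla P)$. With $\|F\|$ denoting the supremum of $|F|$ on the unit ball of $\cH^s$, we have $\|\{F,P\}\|\leq C\|F\|\,|P|$. If $F\in\cT_{q'}$, the vector field of $\{F,P\}$ is a commutator of two tame vector fields. Hence $\{F,P\}\in\cT_{q+q'-1}$ and $|\{F,P\}|\leq C|F|\,|P|$. For the quadratic Hamiltonian $H_2=\langle H\psi,\psi\rangle$ we set
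$$\{F,H_2\}=-\{H_2,F\}=\frac d{dt}F\circ e^{-itH}\Big|_{t=0},$$
whenever the derivative exists.

The {\it components} of $P$ are the restrictions of $\mathbf P$ to the products $\cV_{\mu_1}\times\dots\times\cV_{\mu_{2q}}$. We call $P$ {\it resonant} if all its components with $|\Omega|>\varepsilon$ vanish.

\begin{lemma}\label{homological}
For $P\in\cT_q$ there are $Z,\chi\in\cT_q$ such that $Z$ is resonant, $\{\chi,H_2\}=P-Z$, and $|Z|+\varepsilon|\chi|\leq C|P|$.
\end{lemma}
\begin{proof}
The group $e^{-itH}$ is isometric on each $\cH^\sigma$ and commutes with $O(d)$ if $d\geq2$. So for real $\varrho\in L^1(\R)$, the map $P\mapsto\int\varrho(t)P\circ e^{-itH}dt$ has norm at most $\|\varrho\|_{L^1}$ on $\cT_q$. It multiplies each component by $\widehat\varrho(\Omega)$. Let $\eta$ be real, smooth and even, equal to $1$ near $0$ and supported in $[-1,1]$. The functions $\eta(\Omega)$ and $i(1-\eta(\Omega))/\Omega$ lie in $H^1(\R)$, and they are Fourier transforms of real integrable functions. Define $Z$ and $\chi$ by the multipliers $\eta(\Omega/\varepsilon)$ and $i(1-\eta(\Omega/\varepsilon))/\Omega$. The bounds follow by scaling. The identity
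$$\chi\circ e^{-itH}-\chi=\int_0^t(P-Z)\circ e^{-it'H}\,dt'$$
holds for each component, and hence on $\cH^s$ by density.
\end{proof}

The next lemma is the point at which Theorem \ref{thm1} and the clusters are used.

\begin{lemma}\label{commute}
If $Z\in\cT_q$ is resonant, $q\leq R$, and $A$ is admissible, then $\|\{\cA,Z\}\|\leq C\varepsilon^R|Z|$.
\end{lemma}
\begin{proof}
Let $Z^0$ be the composition of $Z$ with the projection onto the modes with $\lambda_\mu\leq2M$. By \eqref{lowres}, $Z^0$ is invariant under $e^{itA}$, so $\{\cA,Z^0\}=0$. Put $Z^1=Z-Z^0$. Then $|Z^1|\leq2|Z|$, and we have to estimate $\Im\langle\nabla Z^1(\psi),A\psi\rangle$.

Consider a nonzero component of $Z^1$ in which at most two of the eigenvalues exceed $N$. One of them, $\lambda_\mu$, exceeds $2M$. Since $|\Omega|\leq1$, there is a second one, $\lambda_{\mu'}$, in the opposite group of arguments, and $|\lambda_\mu-\lambda_{\mu'}|\leq2RN$. Moreover, an $O(d)$-invariant form on a product of spaces of spherical harmonics vanishes if one degree exceeds the sum of the others. So $|\ell-\ell'|\leq2RC_0N$, and for $d=1$ this is automatic. Thus $\mu$ and $\mu'$ belong to the same cluster.

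Write $\psi=\psi_-+\psi_+$, where $\psi_-$ contains the modes with $\lambda_\mu\leq N$. Split $\nabla Z^1(\psi)=X_0+X_1+X_2$ into the terms of degree $0$, degree $1$, and degree at least $2$ in $\psi_+$. By the preceding paragraph, $X_0=0$ and
$$\langle X_1,A\psi\rangle=q^2\sum_{\mathcal C}A_{\mathcal C}\,\mathbf Z^1(\psi_-,\dots,\psi_-,\psi_{\mathcal C};\,\psi_-,\dots,\psi_-,\psi_{\mathcal C}),$$
where $\psi_{\mathcal C}$ is the projection of $\psi_+$ onto the cluster $\mathcal C$. This number is real, because $Z^1$ is real. Finally, when \eqref{tame} is applied to $X_2$, each term contains a factor
$$\|\psi_+\|_{s_0}\leq N^{-(s-s_0)/2}\|\psi\|_s\leq\varepsilon^R\|\psi\|_s.$$
Since $|\langle X_2,A\psi\rangle|\leq\|X_2\|_s\|\psi\|_s$, the lemma follows.
\end{proof}

\subsection{The modified energy}
\begin{proof}[Proof of Theorem \ref{thm2}]
We compute with formal series, modulo terms of degree greater than $2R$. Write $\mathcal L_\chi=\{\cdot,\chi\}$. Starting from $H_2+P_2+\dots+P_R$, apply Lemma \ref{homological} successively to the terms of degree $4,6,\dots,2R$. We obtain $\chi_q\in\cT_q$ and resonant $Z_q\in\cT_q$ such that
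$$\mathcal S\Big(H_2+\sum_{q=2}^RP_q\Big)=H_2+\sum_{q=2}^RZ_q,\qquad\mathcal S=e^{\mathcal L_{\chi_R}}\cdots e^{\mathcal L_{\chi_2}}.$$
By induction, the term of degree $2q\geq4$ has tame norm $O(\varepsilon^{2-q})$ at every stage. Thus
\begin{equation}\label{sizes}
|Z_q|\leq C\varepsilon^{2-q}\quad\text{and}\quad|\chi_q|\leq C\varepsilon^{1-q}.
\end{equation}

Let $A$ be admissible, and let $\widetilde\cA=\sum_{q=1}^R\widetilde\cA_q$ be the truncation of $\mathcal S^{-1}\cA$, where $\widetilde\cA_q$ has degree $2q$. Then $\widetilde\cA_1=\cA$, and $\|\widetilde\cA_q\|\leq C\varepsilon^{1-q}$ by \eqref{sizes}. Hence
\begin{equation}\label{close}
|\widetilde\cA(\psi)-\cA(\psi)|\leq C\varepsilon^3\quad\text{for }\|\psi\|_s\leq2\varepsilon.
\end{equation}
The brackets $\{\widetilde\cA_q,H_2\}$ exist, by Lemma \ref{homological} and the product rule. The Jacobi identity and $\{\cA,H_2\}=0$ give, up to degree $2R$,
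\begin{equation}\label{jacobi}
\Big\{\widetilde\cA,\ H_2+\sum_qP_q\Big\}=\mathcal S^{-1}\sum_q\{\cA,Z_q\}.
\end{equation}

Now let $\psi(t)$ solve \eqref{nls} with $\|\psi(t)\|_s\leq2\varepsilon$ on some interval containing $0$. By Duhamel's formula,
$$\frac d{dt}\widetilde\cA(\psi)=\{\widetilde\cA,H_2\}(\psi)+d\widetilde\cA(\psi)\left(-if(|\psi|^2)\psi\right).$$
The terms of degree at most $2R$ on the right are given by \eqref{jacobi}. By Lemma \ref{commute} and \eqref{sizes}, the one of degree $2q$, $q\geq2$, is $O(\varepsilon^R\varepsilon^{2-q}\varepsilon^{2q})$. In the remaining terms, $d\widetilde\cA_q(\psi)=O(\varepsilon^q)$ acts on a Taylor remainder of the nonlinearity of size $O(\varepsilon^{2R-2q+3})$ in $\cH^s$, where $q\leq R$. Altogether the derivative is $O(\varepsilon^{R+3})$. With \eqref{close} we obtain
\begin{equation}\label{conserved}
|\cA(\psi(t))-\cA(\psi(0))|\leq C\varepsilon^3\quad\text{for }|t|\leq\varepsilon^{-R}
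\end{equation}
in this interval, with $C$ independent of $A$.

First let $A_\mu$ be the minimum of $\lambda^s_{\mu'}$ over the cluster of $\mu$. Since $M\geq(2RC_0N)^{13}$, Lemma \ref{chain} gives $A_\mu\geq\frac12\lambda_\mu^s$ for small $\varepsilon$. Then \eqref{conserved} yields $\|\psi(t)\|_s^2\leq2\varepsilon^2+C\varepsilon^3\leq3\varepsilon^2$. By continuity, the solution exists for $|t|\leq\varepsilon^{-R}$ and satisfies \eqref{stab}.

Next let $A_\mu=\pm\lambda_\mu^{s/2}$, with arbitrary signs, if $\lambda_\mu\leq M$, and let $A_\mu=0$ otherwise. Then \eqref{conserved} bounds the part of the sum in \eqref{actions} with $\lambda_\mu\leq M$. By \eqref{stab}, the rest is at most $5\varepsilon^2M^{-s/2}\leq5\varepsilon^3$. This proves \eqref{actions}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} C. Abou Khalil, Birkhoff normal form in low regularity for the nonlinear quantum harmonic oscillator, arXiv:2211.13076.

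\bibitem{Bam} D. Bambusi, Birkhoff normal form for some nonlinear PDEs, {\it Comm. Math. Phys.} 234 (2003), 253--285.

\bibitem{BBGI} D. Bambusi, J. Bernier, B. Gr\'ebert and R. Imekraz, Almost global existence for Hamiltonian PDEs on compact manifolds, arXiv:2502.17969.

\bibitem{BFLM} D. Bambusi, R. Feola, B. Langella and F. Monzani, Almost global existence for some Hamiltonian PDEs on manifolds with globally integrable geodesic flow, arXiv:2402.00521.

\bibitem{BFM} D. Bambusi, R. Feola and R. Montalto, Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori, {\it Comm. Math. Phys.} 405 (2024); arXiv:2208.00413.

\bibitem{BG} D. Bambusi and B. Gr\'ebert, Birkhoff normal form for partial differential equations with tame modulus, {\it Duke Math. J.} 135 (2006), 507--567.

\bibitem{BLR} D. Bambusi, B. Langella and M. Rouveyrol, On the stable eigenvalues of perturbed anharmonic oscillators in dimension two, arXiv:2104.06330.

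\bibitem{BW} C. M. Bender and T. T. Wu, Anharmonic oscillator, {\it Phys. Rev.} 184 (1969), 1231--1260.

\bibitem{BGR} J. Bernier, B. Gr\'ebert and T. Robert, Dynamics of quintic nonlinear Schr\"odinger equations in $H^{2/5^+}(\mathbb T)$, preprint, 2023.

\bibitem{Bou} J. Bourgain, Growth of Sobolev norms in linear Schr\"odinger equations with quasi-periodic potential, {\it Comm. Math. Phys.} 204 (1999), 207--247.

\bibitem{CdV} Y. Colin de Verdi\`ere, Spectre conjoint d'op\'erateurs pseudo-diff\'erentiels qui commutent II. Le cas int\'egrable, {\it Math. Z.} 171 (1980), 51--73.

\bibitem{DeS} J.-M. Delort and J. Szeftel, Long-time existence for small data nonlinear Klein--Gordon equations on tori and spheres, {\it Int. Math. Res. Not.} (2004), no. 37, 1897--1966.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, {\it Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

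\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, The ODE/IM correspondence, {\it J. Phys. A} 40 (2007), R205--R283.

\bibitem{FY} J.-P. Fran\c{c}oise and Y. Yomdin, Bernstein inequalities and applications to analytic geometry and differential equations, {\it J. Funct. Anal.} 146 (1997), 185--205.

\bibitem{GIP} B. Gr\'ebert, R. Imekraz and E. Paturel, Normal forms for semilinear quantum harmonic oscillators, {\it Comm. Math. Phys.} 291 (2009), 763--798.

\bibitem{HL} B. Helffer and M. L\'eautaud, On critical points of eigenvalues of the Montgomery family of quartic oscillators, arXiv:2209.13923.

\bibitem{HR} B. Helffer and D. Robert, Asymptotique des niveaux d'\'energie pour des hamiltoniens \`a un degr\'e de libert\'e, {\it Duke Math. J.} 49 (1982), 853--868.

\bibitem{HS} P.-F. Hsieh and Y. Sibuya, {\it Basic Theory of Ordinary Differential Equations}, Springer, 1999.

\bibitem{Ime} R. Imekraz, Normal forms for semilinear superquadratic quantum oscillators, {\it J. Differential Equations} 252 (2012), 2025--2052.

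\bibitem{Olv} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Pya} A. S. Pyartli, Diophantine approximations on submanifolds of Euclidean space, {\it Funct. Anal. Appl.} 3 (1969), 303--306.

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{Shin} K. C. Shin, Anharmonic oscillators in the complex plane, $\mathcal{PT}$-symmetry, and real eigenvalues, {\it Potential Anal.} 35 (2011), 145--174.

\bibitem{Sib} Y. Sibuya, {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.

\bibitem{SD} R. J. Swenson and S. H. Danforth, Hypervirial and Hellmann--Feynman theorems applied to anharmonic oscillators, {\it J. Chem. Phys.} 57 (1972), 1734--1737.

\bibitem{YZ} K. Yajima and G. Zhang, Local smoothing property and Strichartz inequality for Schr\"odinger equations with potentials superquadratic at infinity, {\it J. Differential Equations} 202 (2004), 81--110.

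\end{thebibliography}
\end{document}
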